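\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Cts}{\mathrm{Maps}_{\mathrm{cts}}}
\newcommand{\sma}{\wedge}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalph}{Theorem}
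\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title[$K(1)$-local co-operations for tmf]{The $K(1)$-local homotopy of $\tmf\sma\tmf$ at all primes, and the transchromatic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the $K(1)$-local homotopy of $\tmf\sma\tmf$ at every prime, extending a calculation of Culver and VanKoughnett at small primes. We compute the transchromatic map, which they left open, and recover the $p$-complete homotopy of $\TMF\sma\TMF$ as a pullback of rings. We also determine the $K(1)$-local $\tmf$-based Adams spectral sequence of any spectrum, and the least number of $\theta$-algebra generators for the ordinary two-variable $p$-adic modular functions over the one-variable ones.
\end{abstract}

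\maketitle
\tableofcontents

\section{Introduction}

We describe the $K(1)$-local homotopy of $\tmf\sma\tmf$ at all primes, together with the map that glues it to the $K(2)$-local homotopy. The ring $\tmf_*\tmf$ is the basic input to the $\tmf$-based Adams spectral sequence, the height 2 analogue of Mahowald's $bo$-resolutions \cite{Mah}. No closed form for it is known, but several of its localizations have been studied.
\begin{enumerate}
\item After inverting $6$ and the discriminant, it is a ring of two-variable modular forms, by work of Baker \cite{Baker} and Laures \cite{Lau99}. Behrens, Ormsby, Stapleton and Stojanoska \cite{BOSS} develop this point of view at the prime 2.
\item The $K(2)$-localization is given by homotopy fixed points of a spectrum of continuous functions with values in Morava $E$-theory \cite{DH,BOSS}.
\item The $K(1)$-localization was calculated at small primes by Culver and VanKoughnett \cite{CV}. Their theorem is stated for $p\le5$. Its proof uses the presentation of $L_{K(1)}\tmf$ by two $E_\infty$ cells at $p=2,3$, due to Hopkins \cite{Hop,Lau04}.
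\end{enumerate}

We need some notation to state the result for a general prime. Put
\[
M_*=\pi_*L_{K(1)}\tmf,\qquad \Gamma_*=\pi_*L_{K(1)}(\tmf\sma\tmf),
\]
and write $m$ and $\ol m$ for the images of $m\in M_*$ under the left and right units. Let $KO$ be $2$-complete real $K$-theory if $p=2$, and the $p$-complete Adams summand otherwise. Then $M_*\cong KO_*[j^{-1}]^\wedge_p$ for $p\le3$, while
\[
M_*=\Z_p[c_4,c_6,\Eis_{p-1}^{-1}]^\wedge_p\qquad(p\ge5),
\]
where $\Eis_k$ is the normalized Eisenstein series of weight $k$. We will see that the series
\[
f=\sum_{p\nmid n}\Bigl(\sum_{d\mid n}\frac1d\Bigr)q^n,
\qquad
v=\prod_{n\ge1}\frac{(1-q^n)^{2p}}{(1-q^{pn})^2}
\]
are the $q$-expansions of an element of $M_0$ and, for odd $p$, of a unit in $M_{2(p-1)}$. Finally, let $\TT(\lambda)$ be the free $\theta$-algebra on $\lambda$.

\begin{thmalph}\label{thm:A}
At every odd prime,
\[
\Gamma_*\cong\left(\frac{M_*\otimes M_*\otimes\TT(\lambda)}
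{\bigl(\psi^p(\lambda)-\lambda-f+\ol f,\ \ \ol v-\exp(-2p\lambda)\,v\bigr)}\right)^{\wedge}_p .
\]
At $p=2$, and also at $p=3$,
\[
\Gamma_*\cong\Bigl(KO_*[j^{-1},\ol{j^{-1}}]\otimes\TT(\lambda)/(\psi^p(\lambda)-\lambda-f+\ol f)\Bigr)^\wedge_p .
\]
The relation involving $\psi^p$ is imposed together with all of its $\theta$-iterates. At every prime $\Gamma_*$ is pro-free over $M_*$, and the coproduct of $\lambda$ is $\lambda\otimes1+1\otimes\lambda$.
\end{thmalph}

Thus the shape of the answer does not depend on the number of supersingular curves. The proof gives an explicit basis, and it applies to smash products of more general $\tmf$-algebras, including level structures at odd primes (Theorem \ref{thm:general}). The formula for $p=2,3$ is \cite[Theorem 6.1]{CV}, up to the choice of $f$. The formula in \cite[Theorem A]{CV} needs two corrections: it omits classes at $p=5$, and the modular function $j^{-1}$ cannot in general replace $f$ in the relation. See Section \ref{sec:compare}.

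Culver and VanKoughnett single out the transchromatic map
\[
L_{K(1)}(\tmf\sma\tmf)\to L_{K(1)}L_{K(2)}(\tmf\sma\tmf)
\]
as the piece still missing from the chromatic description of $\tmf_*\tmf$. Our generator $\lambda$ is chosen so that this map has a closed formula.

Let $E$ be Morava $E$-theory of height 2, with extended stabilizer group $\GG$. Recall that $L_{K(2)}\tmf\simeq\prod_iE^{hF_i}$, where the finite groups $F_i\subset\GG$ are indexed by the Galois orbits of supersingular $j$-invariants. Let $e_i\colon\tmf\to E$ be the resulting maps. Put $\XX=\coprod_l\GG/F_l$, and for $x=\gamma F_l\in\XX$ put $e_x=\gamma\circ e_l$. Write
\begin{gather*}
B_*=\pi_*L_{K(1)}E,\qquad P_*=\pi_*L_{K(1)}(\TMF\sma\TMF),\\
T_*=\pi_*L_{K(1)}L_{K(2)}(\tmf\sma\tmf).
\end{gather*}

\begin{thmalph}\label{thm:B}
Let $p$ be any prime.
\begin{enumerate}[(a)]
\item If $p$ is odd, then $T_*\cong\prod_i\Cts(\XX,B_*)^{F_i}$. If $p=2$, this holds in degree zero, and $T_*\cong KO_*\otimes T_0$.
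\item The $(i,x)$ component of the transchromatic map $\Gamma_*\to T_*$ commutes with $\theta$ and is given by
\[
m\mapsto e_i(m),\qquad \ol m\mapsto e_x(m),\qquad
\lambda\mapsto\frac1{24p}\log\frac{\psi^p(\delta)}{\delta^p},
\quad\text{where }\delta=\frac{e_x(\Delta)}{e_i(\Delta)}.
\]
At $p=2$ these formulas are read in degree zero and extended $KO_*$-linearly.
\item The map factors as
\[
\Gamma_*\to P_*=\Gamma_*[\Delta^{-1},\ol\Delta^{\,-1}]^\wedge_p\to T_* .
\]
Both arrows are injective, and remain so mod $p$. The image of $P_0/p$ is dense in $T_0/p$ for the topology of uniform convergence.
\item There is an isomorphism of graded rings
\[
\pi_*(\TMF\sma\TMF)^\wedge_p\cong P_*\times_{T_*}\pi_*L_{K(2)}(\tmf\sma\tmf).
\]
\end{enumerate}
\end{thmalph}

By (c) and (d), the $p$-complete co-operations of $\TMF$, torsion included, are exactly the $K(2)$-local classes whose image in $T_*$ lies in $P_*$. That the $2$-local ring $\TMF_*\TMF$ injects into the $K(2)$-local homotopy was shown earlier in \cite[Lemma 7.3]{BOSS}.

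We record two further results. The first is proved in \cite[Theorem B]{CV} for the sphere at small primes.

\begin{thmalph}\label{thm:C}
For every prime $p$ and every spectrum $X$, the $K(1)$-local $\tmf$-based Adams spectral sequence has $E_2$-term
\[
\Ext^s_{\Gamma_*}\bigl(M_*,\pi_*L_{K(1)}(\tmf\sma X)\bigr)\cong
H^s_{\mathrm{cts}}\bigl(\Z_p^\times/\mu,\pi_*L_{K(1)}(KO\sma X)\bigr),
\]
where $\mu$ is the torsion subgroup of $\Z_p^\times$. It vanishes for $s>1$, collapses, and converges to $\pi_*L_{K(1)}X$.
\end{thmalph}

The second concerns $\Gamma_0$, the ring of ordinary two-variable $p$-adic modular functions. It is observed in \cite{CV} that at small primes a single element generates it as a $\theta$-algebra over the one-variable functions. We find exactly when this is so.

\begin{thmalph}\label{thm:D}
The least number of generators of $\Gamma_0$, as a $p$-complete $\theta$-algebra over $M_0\otimes M_0$, is two if $p\equiv1\pmod3$, and is one at every other prime.
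\end{thmalph}

We use no cell presentation of $\tmf$, but we keep two ideas from the earlier work. From Hopkins \cite{Hop} we take the use of a class $b\in KO_0\tmf$ that an Adams operation translates by $1$. From \cite{CV} we take the use of the difference of two copies of $b$ as a generator. Our particular $b$ is the nonconstant part of Serre's $p$-adic Eisenstein family in weight zero \cite{Serre}. Describing $p$-adic modular functions by Artin--Schreier equations goes back to Katz \cite{Katz}. The expression for the image of $\lambda$ in Theorem \ref{thm:B} is $-1/24$ times Rezk's $K(1)$-local logarithm \cite{Rezk} of $\delta$.

\subsection{Outline of the paper}
Section \ref{sec:tmf} introduces $b$ and uses it to describe the $KO$-homology of any $K(1)$-local $\tmf$-module. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{sec:coops}, Theorem \ref{thm:B} in Section \ref{sec:trans}, and Theorem \ref{thm:D} in Section \ref{sec:gens}. Three lemmas on $\theta$-algebras, which depend on nothing else in the paper, are proved in the appendix.

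\subsection{Notation and conventions}
The prime $p$ is arbitrary. \emph{In Sections \ref{sec:tmf} and \ref{sec:coops}, spectra and smash products are understood to be $K(1)$-localized.} The following conventions hold throughout.
\begin{itemize}
\item Tensor products, sums and quotients are formed among $L$-complete (that is, derived $p$-complete) modules. For groups that are torsion-free or killed by $p$, $L$-completion is $p$-completion. An unadorned $\otimes$ is over $\Z_p$.
\item $K$ is $p$-complete complex $K$-theory, $K_*=\Z_p[u^{\pm1}]$, and $KO=K^{h\mu}$.
\item $g=\exp(2p/(p-1))$, a topological generator of $\Z_p^\times/\mu$, and $\sigma=\psi^g$. For $z$ in a torsion-free $p$-complete ring, $g^z=\exp(2pz/(p-1))$. This is a unit congruent to $1$ mod $p$.
\item $\ell(a)=\frac{p-1}{2p}\log a$. This is the isomorphism $\Z_p^\times/\mu\to\Z_p$ with $\ell(g)=1$.
\item $H^*_{\mathrm{cts}}(\Z_p^\times/\mu,N)$ is the cohomology of the complex $\sigma-1\colon N\to N$, and $\Ext$ is the relative Ext of \cite[\S2.3]{CV}.
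\item $A=M_0$ and $\Lambda=A\otimes A$.
\item The Witt components $\theta_n(x)$, the monomials $x^{[n]}$, and the $\theta$-algebra $S\langle x;c\rangle$ obtained by adjoining a solution of $\psi^p(x)-x=c$ are defined in the appendix.
\end{itemize}

\begin{rmk}[Scope]
We do not compute the connective ring $\tmf_*\tmf$, of which the chromatic squares see only a localization. In Theorem \ref{thm:B}(d) the $K(2)$-local homotopy is an input; we do not run its homotopy fixed point spectral sequence at $p=2$ or $3$.
\end{rmk}

\section{\texorpdfstring{$K(1)$}{K(1)}-local \texorpdfstring{$\tmf$}{tmf}}\label{sec:tmf}

After recalling the known facts that we need, we show that the $KO$-homology of a $\tmf$-module is obtained from its homotopy by solving one equation.

\subsection{Background}
A module is \emph{pro-free} on a family of elements if it is the $L$-completion of the free module on them.

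\begin{prop}[{\cite[\S2.2]{CV}}]\label{prop:profree}\mbox{}
\begin{enumerate}[(a)]
\item Over a torsion-free $L$-complete graded ring, a torsion-free $L$-complete module is pro-free on any family that reduces to a basis mod $p$.
\item Tensoring with a nonzero pro-free module is exact and conservative.
\item If $R$ is a $K(1)$-local $E_\infty$-ring and $N,N'$ are $R$-modules with $N_*$ pro-free over $R_*$, then $\pi_*(N\sma_RN')\cong N_*\otimes_{R_*}N'_*$.
\end{enumerate}
\end{prop}

The next theorem combines Katz's theory \cite{Katz} with the construction of $\tmf$; see \cite[\S\S5--7]{Beh14}, \cite[\S1.6]{Beh20} and \cite{Hop}. Part (c) at $p=2$ is \cite[Theorem 3 and Proposition 1]{Lau04}.

\begin{thm}\label{thm:input}
Let $V$ be Katz's ring of generalized $p$-adic modular functions of level one, holomorphic at the cusp.
\begin{enumerate}[(a)]
\item The ring $V$ is $p$-complete. The $q$-expansion map $V\to\Z_p[[q]]$ is injective, and is injective mod $p$. Its image contains the $q$-expansions of all level one modular forms over $\Z_p$.
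\item $K_*\tmf=V[u^{\pm1}]$. On $V$, the operation $\psi^p$ is $q\mapsto q^p$. The Adams operations give a continuous action of $\Z_p^\times/\{\pm1\}$ on the $\theta$-algebra $V$, and $\psi^a$ multiplies the $q$-expansion of a form of weight $k$ by $a^{-k}$.
\item $KO_*\tmf=V[u^{\pm1}]^\mu$ for odd $p$, and $KO_*\tmf=KO_*\otimes V$ for $p=2$.
\item $A=V^{\Z_p^\times}$, and $A/p$ is the ring of functions on the complement of the supersingular points in the projective $j$-line over $\F_p$. For $p\le3$ we have $A=\Z_p[j^{-1}]^\wedge_p$. For $p\ge5$ we have $M_*=\Z_p[c_4,c_6,\Eis_{p-1}^{-1}]^\wedge_p$.
\end{enumerate}
\end{thm}

In particular $KO_0\tmf=V^\mu$. Moreover, $KO_*\tmf$ is pro-free over $KO_*$ on a basis containing $1$. This follows from Proposition \ref{prop:profree}(a), applied to $V$ if $p=2$, and using that $KO_*/p$ is a graded field if $p$ is odd.

\subsection{An Eisenstein series of weight zero}
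Define
\[
b=\sum_{n\ge1}\Bigl(\sum_{d\mid n,\ p\nmid d}\frac1d\Bigr)q^n\in\Z_p[[q]].
\]

\begin{lem}\label{lem:b}
The series $b$ lies in $V$ and satisfies
\[
\psi^p(\Delta)=\Delta^p\exp(24pb),\qquad
\psi^a(b)=b+\ell(a)\quad(a\in\Z_p^\times),\qquad
b-\psi^p(b)=f.
\]
In particular $b\in V^\mu$, $\sigma(b)=b+1$, and $f\in A$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:input}(a), $V=V[1/p]\cap\Z_p[[q]]$, and $V$ is $p$-adically closed in $\Z_p[[q]]$. For even $k\ge4$, the series $\sum_n\sum_{d\mid n}d^{k-1}q^n$ is a rational multiple of $\Eis_k-1$, so it lies in $V$. For $k=4(p-1)p^r$ these series converge $p$-adically to $b$ as $r\to\infty$. Hence $b\in V$.

The product formula gives $\log(\Delta/q)=-24\sum_{d,m\ge1}q^{dm}/d$. Therefore
\[
\log\frac{\Delta(q^p)}{\Delta(q)^p}
=24p\sum_{d,m\ge1}\Bigl(\frac{q^{dm}}d-\frac{q^{pdm}}{pd}\Bigr)=24pb,
\]
which is the first identity. Apply $\psi^a$ to that identity and cancel $\Delta^p$ in the domain $V$. The result is $\exp(24p(\psi^a(b)-b))=a^{12(p-1)}$, whose logarithm gives the second identity. The third holds because the coefficient of $q^n$ in $b$ depends only on the prime-to-$p$ part of $n$. Since $\psi^a$ commutes with $\psi^p$, it fixes $f$.
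\end{proof}

\subsection{The \texorpdfstring{$KO$}{KO}-homology of \texorpdfstring{$\tmf$}{tmf}-modules}

\begin{prop}\label{prop:descent}
We have $V^\mu=A\langle b;-f\rangle$, which is pro-free over $A$ on the $b^{[n]}$. For every $\tmf$-module $N$, the natural map $V^\mu\otimes_AN_*\to KO_*N$ is an isomorphism, and the sequence
\[
0\to N_*\to KO_*N\xrightarrow{\sigma-1}KO_*N\to0
\]
is exact.
\end{prop}

\begin{proof}
Each $KO_n\tmf$ is a $V^\mu$-module satisfying the hypotheses of Lemma \ref{lem:descent}. So $\sigma-1$ is surjective on it, and the fiber sequence
\begin{equation}\label{eq:sphere}
S\to KO\xrightarrow{\sigma-1}KO
\end{equation}
gives $M_*=(KO_*\tmf)^\sigma$. By the same lemma, $KO_*\tmf$ is pro-free over $M_*$ on the $b^{[n]}$. It follows from Lemma \ref{lem:AS} that $A\langle b;-f\rangle\to V^\mu$ takes a basis to a basis, and that $KO_*\tmf=V^\mu\otimes_AM_*$.

Now apply Proposition \ref{prop:profree}(c) to $KO\sma N=(KO\sma\tmf)\sma_{\tmf}N$ to get $KO_*N=V^\mu\otimes_AN_*$. The map $N_*\to KO_*N$ is the inclusion of the summand indexed by $b^{[0]}=1$. Hence the long exact sequence coming from \eqref{eq:sphere} breaks up as claimed.
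\end{proof}

\begin{defn}
For $x\in KO_n$, put $k(x)=\lfloor n/2\rfloor$ and
\[
\tau(x)=g^{-k(x)b}\,x\in KO_n\tmf .
\]
\end{defn}

This twist also appears in \cite[\S3.3]{CV}. Since $\sigma(x)=g^{k(x)}x$, the class $\tau(x)$ is fixed by $\sigma$. Powers of $g$ act trivially on the $2$-torsion classes at $p=2$, so $\tau$ is a ring map $KO_*\to M_*$. For odd $p$, the unit
\[
v=\tau(u^{p-1})=\exp(-2pb)\,u^{p-1}
\]
has the $q$-expansion given in the introduction, by Lemma \ref{lem:b}.

For $p\le3$ we have $KO_*\tmf=\tau(KO_*)\otimes V$, with $\sigma$ acting only on $V$. Surjectivity of $\sigma-1$ on $V$ gives $(V/p)^\sigma=A/p$. Thus $\tau$ induces the known isomorphism
\begin{equation}\label{eq:small}
M_*\cong KO_*\otimes A\qquad(p\le3).
\end{equation}

\begin{rmk}
The existence of an $E_\infty$ map $KO\to\tmf$ is left undecided in \cite[\S5]{CV}. There is not even a map of homotopy ring spectra, at any prime. Such a map would give a $\sigma$-equivariant ring map from $KO_0KO=\Cts(\Z_p^\times/\mu,\Z_p)$ to the domain $V^\mu$. The source contains $p$ orthogonal idempotents with sum $1$, permuted cyclically by $\sigma$. Their images would all be $0$ or all be $1$, and neither is possible.
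\end{rmk}

\section{Co-operations at an arbitrary prime}\label{sec:coops}

We now deduce Theorem \ref{thm:A} from a formula for the smash product of two $\tmf$-algebras. We then compare it with \cite{CV} and treat the Adams spectral sequence.

\subsection{Generators and relations}
By Propositions \ref{prop:profree} and \ref{prop:descent},
\[
\Gamma_0=(V\otimes V)^{\Z_p^\times},\qquad\text{and}\qquad
\Gamma_*=(V\otimes V)[u^{\pm1}]^{\Z_p^\times}\ \text{ for odd }p.
\]
The invariants of a torsion-free group form a saturated subgroup. Hence
\begin{equation}\label{eq:domain}
\Gamma_0/p\subset\F_p[[q,\ol q]],\qquad\text{and}\qquad
\Gamma_*/p\subset\F_p[[q,\ol q]][u^{\pm1}]\ \text{ for odd }p.
\end{equation}
Define
\[
\lambda=\ol b-b\in V\otimes V .
\]
By Lemma \ref{lem:b}, $\lambda$ lies in $\Gamma_0$ and $\psi^p(\lambda)-\lambda=f-\ol f$. Abbreviating $\Lambda\langle\lambda;f-\ol f\rangle$ to $\Lambda\langle\lambda\rangle$, we get a map of $\theta$-algebras $\Lambda\langle\lambda\rangle\to\Gamma_0$.

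\begin{thm}\label{thm:general}
Let $R$ and $R'$ be $K(1)$-local $E_\infty$ $\tmf$-algebras such that $KO_*R'$ is pro-free over $KO_*$. Then
\[
\pi_*(R\sma R')\cong
\frac{(R_*\otimes R'_*)\otimes_\Lambda\Lambda\langle\lambda\rangle}
{\bigl(\,\ol{\tau(x)}-g^{-k(x)\lambda}\,\tau(x)\ :\ x\in KO_*\text{ homogeneous}\bigr)} .
\]
\end{thm}

\begin{proof}
Call the right-hand side $Q_*$. The displayed relations hold in $KO_*(\tmf\sma\tmf)$ by the definition of $\tau$, so they hold in its subring $\Gamma_*$. We therefore have a ring map $Q_*\to\pi_*(R\sma R')$. By Proposition \ref{prop:profree}(b), it suffices to show that it is an isomorphism after tensoring with $V^\mu$ over the left copy of $A$. By Propositions \ref{prop:descent} and \ref{prop:profree}(c), the target becomes
\[
KO_*(R\sma R')=KO_*R\otimes_{KO_*}KO_*R'.
\]

To identify the source, note that $V^\mu\otimes_A\Lambda\langle\lambda\rangle$ is the universal $\theta$-algebra over $\Lambda$ with elements $b,\lambda$ such that
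\[
\psi^p(b)-b=-f,\qquad \psi^p(\lambda)-\lambda=f-\ol f.
\]
In terms of $\ol b=b+\lambda$, the second equation becomes $\psi^p(\ol b)-\ol b=-\ol f$. So this $\theta$-algebra is $V^\mu\otimes V^\mu$. Consequently $V^\mu\otimes_AQ_*$ is the quotient of
\[
(V^\mu\otimes_AR_*)\otimes(V^\mu\otimes_AR'_*)=KO_*R\otimes KO_*R'
\]
by the elements
\[
1\otimes\tau(x)-g^{-k(x)(\ol b-b)}(\tau(x)\otimes1)=g^{-k(x)\ol b}\,(1\otimes x-x\otimes1).
\]
As $g^{-k(x)\ol b}$ is a unit, the quotient is $KO_*R\otimes_{KO_*}KO_*R'$. Under these identifications our map is the identity on both tensor factors.
\end{proof}

\begin{rmk}
The hypothesis holds for $R'=\tmf$ at every prime, with $R$ arbitrary. For odd $p$ it holds whenever $R'_*$ is torsion-free, by Propositions \ref{prop:descent} and \ref{prop:profree}(a). So at odd primes both factors may be any of the spectra $\Tmf_0(n)$ or $\Tmf_1(n)$ of \cite{HL} with $p\nmid n$, whose $K(1)$-local homotopy groups are groups of $p$-adic modular forms \cite[\S2]{Wil}. At $p=2$ the hypothesis excludes complex orientable $R'\ne0$.
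\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $R=R'=\tmf$. Both $x\mapsto\ol{\tau(x)}$ and $x\mapsto g^{-k(x)\lambda}\tau(x)$ are ring maps. For odd $p$ it is therefore enough to impose the relation for $x=u^{p-1}$, where it reads $\ol v=\exp(-2p\lambda)v$. For $p\le3$, use \eqref{eq:small}. The relations then eliminate the second copy of $KO_*$, leaving $KO_*\otimes\Lambda\langle\lambda\rangle$.

Next we exhibit a basis. For $p\le3$, let $m_\alpha$ run through the powers of $j^{-1}$. For $p\ge5$, let $m_\alpha\in M_*$ lift a homogeneous basis of $M_*/p$ over the graded field $\F_p[v^{\pm1}]$. We claim that $\Gamma_*$ is pro-free over $M_*$ on the elements
\[
\ol{m_\alpha}\,\lambda^{[n]},\qquad n\ge0.
\]
For $p\le3$ this is Lemma \ref{lem:AS}. For odd $p$, the second relation reduces mod $p$ to $\ol v=v$, so
\begin{equation}\label{eq:modp}
\Gamma_*/p=\bigl(M_*/p\otimes_{\F_p[v^{\pm1}]}M_*/p\bigr)\otimes_\Lambda\Lambda\langle\lambda\rangle .
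\end{equation}
The stated elements are thus a basis mod $p$. Since $\Gamma_*$ is torsion-free, Proposition \ref{prop:profree}(a) proves the claim.

Finally, $\pi_0(\tmf^{\sma3})$ embeds in $V^{\otimes3}$. If $b',b'',b'''$ are the three copies of $b$, the coproduct of $\lambda$ is $b'''-b'=(b''-b')+(b'''-b'')$, as required. In the same way, the counit kills $\lambda$ and the antipode negates it.
\end{proof}

\subsection{Comparison with the formula at small primes}\label{sec:compare}
The formula of \cite[Theorem A]{CV} is our second formula with $j^{-1}$ in place of $f$, asserted for $p\le5$. At $p=5$ it is concentrated in degrees divisible by $8$, because $KO$ is the Adams summand. But $M_*$ is a retract of $\Gamma_*$ and contains $c_6$ in degree $12$. So the first formula of Theorem \ref{thm:A} is already needed at $p=5$.

The replacement of $f$ by $j^{-1}$ is made in \cite[Remark 6.2]{CV} by a nonlinear change of variable. Such a change need not preserve the relation, as the following shows.

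\begin{prop}
At $p=3$, no $\lambda'\in\Gamma_0$ satisfies $\psi^3(\lambda')-\lambda'=j^{-1}-\ol{j^{-1}}$.
\end{prop}

\begin{proof}
Setting $\ol q=0$ would give $y\in V$ with $\psi^3(y)-y=j^{-1}$. Then $\sigma(y)-y$ is fixed by $q\mapsto q^3$, so it is a constant $c$. Thus $h=y-cb$ lies in $A$, and $\psi^3(h)-h=j^{-1}+cf$.

Write $a_n$ for the coefficient of $q^n$. Atkin's operator $U$, given by $a_n(Uh)=a_{3n}(h)$, preserves $A$ \cite[\S2]{Serre}. We have $A/3=\F_3[\Delta]$ and $\Delta\in q\F_3[[q^3]]$. So mod $3$, $U$ sends $\Delta^{3n}$ to $\Delta^n$ and kills the other powers of $\Delta$. It follows that $U$ is topologically nilpotent on elements without constant term. Hence $a_{3^rn}(h)\to0$ as $r\to\infty$, and telescoping gives
\[
\sum_{r\ge0}a_{3^rn}(j^{-1}+cf)=0\qquad(3\nmid n).
\]
Now $j^{-1}\equiv\Delta$ mod $9$. Since $a_3(\Delta)=252$, the Hecke relations give $9\mid a_{3n}(\Delta)$ for all $n$. The case $n=1$ therefore yields $c\equiv-1$ mod $9$. The case $n=2$ then yields $-24-\frac32\equiv0$ mod $9$, which is false.
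\end{proof}

\subsection{The Adams spectral sequence}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $C^\bullet=\tmf^{\sma\bullet+1}\sma X$. As $\Gamma_*$ is pro-free over $M_*$, the cohomology of $\pi_*C^\bullet$ is the stated Ext group \cite[\S2.3]{CV}. Each $C^s$ is a $\tmf$-module, so Proposition \ref{prop:descent} gives a short exact sequence of complexes
\[
0\to\pi_*C^\bullet\to KO_*C^\bullet\xrightarrow{\sigma-1}KO_*C^\bullet\to0 .
\]
By Proposition \ref{prop:profree}(c), $KO_*C^\bullet$ is the Amitsur complex of $KO_*\to KO_*\tmf$ with coefficients in $KO_*X$. This ring map has a $KO_*$-linear retraction, since $1$ is part of a basis. The retraction contracts the complex onto $KO_*X$ in degree zero. The long exact cohomology sequence now gives the $E_2$-term.

The same calculation shows that $KO\sma X\to\Tot(KO\sma C^\bullet)$ is an equivalence. Taking fibers of $\sigma-1$ gives $X\simeq\Tot C^\bullet$, which proves convergence.
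\end{proof}

\section{The transchromatic map}\label{sec:trans}

In this section we prove Theorem \ref{thm:B}. All localizations are now written out.

\subsection{Background on \texorpdfstring{$K(2)$}{K(2)}-local \texorpdfstring{$\tmf$}{tmf}}
For each Galois orbit of supersingular $j$-invariants, choose a curve $C_i$ over $\F_{p^2}$ whose Frobenius endomorphism is $p$, and identify its formal group with the Honda formal group. Then $\pi_0E=W(\F_{p^2})[[u_1]]$ is the deformation ring of $C_i$. Let $F_i\subset\GG$ be the automorphism group of the pair $(\F_{p^2},C_i)$. The center $\Z_p^\times$ of $\GG$ acts on $\pi_{2k}E$ by $k$th powers, and meets $F_i$ in $\{\pm1\}$. We use the following known results.

\begin{enumerate}[(i)]
\item $L_{K(2)}\tmf\simeq L_{K(2)}\TMF\simeq\prod_iE^{hF_i}$, and $e_i$ evaluates a modular form on the universal deformation of $C_i$. See \cite[\S5]{Beh07} and \cite[\S4]{Beh14}.
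\item The spectrum $Y=L_{K(2)}(E\sma\tmf)$ has $\pi_*Y=\Cts(\XX,\pi_*E)$. Evaluation at $x$ is induced by the identity of $E$ and by $e_x$. The action of $\GG$ through $E$ is $(\gamma\phi)(x)=\gamma\,\phi(\gamma^{-1}x)$. See \cite{DH}.
\item For finite $F\subset\GG$, the map $E^{hF}\to E$ is a faithful Galois extension \cite[Proposition 3.6]{HMS}. Hence $E^{tF}=0$ \cite[Proposition 6.3.3]{Rog}. The extension is also descendable, so the homotopy fixed point spectral sequence of any $E$-module with compatible $F$-action has a horizontal vanishing line at a finite page \cite[\S\S3--4]{Mat}.
\item $\TMF=\tmf[\Delta^{-24}]$, and $\TMF_{(p)}$ is $E(2)$-local. The forms $c_4$, $2c_6$ and $j$ lift to $\pi_*\TMF$. See \cite{Beh20} and \cite[\S4]{Hop02}.
\end{enumerate}

The $K(1)$-localization of an $E$-module is obtained by inverting $u_1$ and completing at $p$. Thus $B_0$ is a complete discrete valuation ring with residue field $\KK=\F_{p^2}((u_1))$. Give $B_n$ the inverse limit of the $u_1$-adic topologies on the $B_n/p^r$. Since $\XX$ is compact,
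\[
\pi_*L_{K(1)}Y=\Cts(\XX,B_*),\qquad \Cts(\XX,B_0)/p=\Cts(\XX,\KK).
\]
Let $j_i\in\KK$ be the reduction of $e_i(j)$.

\begin{lem}\label{lem:galois}
The group $F_i/\{\pm1\}$ acts faithfully on $\KK$. Its fixed field is the completion of $\F_p(j)$ at the place defined by $C_i$, embedded by $j\mapsto j_i$. The stabilizer of $j_i$ in $\GG$ is $\Z_p^\times F_i$.
\end{lem}

\begin{proof}
An element of $\GG$ acting trivially on $\KK$ lifts to an automorphism of the universal deformation over $\F_{p^2}[[u_1]]$. The generic fiber of this formal group has height 1, so the automorphism lies in $\Z_p^\times$. Thus the kernel of the action is $\Z_p^\times$, which proves the first claim.

The ring $\F_{p^2}[[u_1]]^{F_i}$ is the completed local ring at $C_i$ of the coarse moduli space of elliptic curves over $\F_p$. That space is the $j$-line \cite[\S8.2]{KM}, which gives the second claim. Finally, an element fixing $j_i$ fixes $\KK^{F_i}$ by continuity. By Galois theory it agrees on $\KK$ with an element of $F_i$.
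\end{proof}

\begin{lem}\label{lem:C}
Let $F=F_i$ and $\mathcal C=\Cts(\XX,B_0)^F$.
\begin{enumerate}[(a)]
\item The higher cohomology of $F/\{\pm1\}$ vanishes on any $B_0$-module with a semilinear action. In particular, $\mathcal C/p=\Cts(\XX,\KK)^F$.
\item The image of $\Cts(\XX,\pi_0E)^F$ in $\mathcal C/p$ is open.
\item For every $n\ge1$, the map
\[
(\mathcal C/p)^{\times p^n}\to\mathcal C/p,\qquad
(\phi_r)_{0\le r<p^n}\mapsto\sum_rj_i^{\,r}\phi_r^{p^n},
\]
is a homeomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $-1$ acts trivially on $\XX$ and on $B_0$. Write $\Tr$ for the sum over $F/\{\pm1\}$. The trace of a Galois extension is surjective, so after clearing denominators we find $y\in\pi_0E$ such that $t=\Tr(y)$ is nonzero mod $p$. Then $y/t\in B_0$ has trace $1$, which proves (a).

If $\phi\in\Cts(\XX,\F_{p^2}[[u_1]])^F$ has a lift $\tilde\phi\in\Cts(\XX,\pi_0E)$, then $\Tr(y\tilde\phi)$ is an invariant lift of $t\phi$. The elements $t\phi$ form an open subgroup, which proves (b).

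The extension $\KK/\KK^F$ is separable, and some polynomial in $j_i$ over $\F_p$ is a uniformizer of $\KK^F$. So $j_i$ is not a $p$th power in $\KK$. The $j_i^{\,r}$ with $0\le r<p^n$ are therefore a basis of $\KK$ over its complete subfield of $p^n$th powers. Hence the formula in (c) defines an $F$-equivariant homeomorphism $\KK^{\times p^n}\to\KK$. Now apply $\Cts(\XX,-)^F$.
\end{proof}

\subsection{The target}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
For a finite group, homotopy orbits and homotopy fixed points agree in the $K(n)$-local category \cite{HS}. With (i), this gives
\[
L_{K(2)}(\tmf\sma\tmf)\simeq\prod_iY^{hF_i}.
\]
Fix $F=F_i$. By (iii), $Y^{tF}=0$, so $Y^{hF}\simeq Y_{hF}$ before any localization. Applying \cite{HS} at height 1, we get $L_{K(1)}(Y^{hF})\simeq(L_{K(1)}Y)^{hF}$. So the $i$th factor of $T_*$ is the abutment of a multiplicative spectral sequence with
\[
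E_2^{s,t}=H^s(F,\Cts(\XX,B_t))=H^s(\{\pm1\},\Cts(\XX,B_t))^{F/\{\pm1\}},
\]
where the second equality is Lemma \ref{lem:C}(a). The forms $c_4$ and $c_6$ are units of $B_*$, because $j_i$ is neither $0$ nor $1728$. Let $\epsilon=e_i(c_6)/e_i(c_4)$, an invariant unit of degree $4$.

If $p$ is odd, the $E_2$-term is $\mathcal C[\epsilon^{\pm1}]$, concentrated on the zero line, and we are done.

Let $p=2$. The class $\eta$ is detected by the Bockstein of $v_1$, which is a unit in $B_*/2$. Hence
\[
E_2=\mathcal C[\epsilon^{\pm1},\eta]/(2\eta),\qquad\eta\in E_2^{1,2}.
\]
The first possible differential is $d_3$. By Lemma \ref{lem:C}(c), every element of $\mathcal C$ has the form $\phi_0^2+j\phi_1^2+2\phi_2$. As $j$ is a permanent cycle and the target of $d_3$ is killed by $2$, we get $d_3(\mathcal C)=0$.

Since $\eta^4=0$ in the sphere, $\eta^4\in E_2^{4,8}$ must be a boundary. The only possible source is $E_3^{1,6}=\eta\epsilon\,\mathcal C/2$. So $d_3(\epsilon)$ is a unit multiple of $\eta^3$, and
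\[
E_4=\bigl(\mathcal C\oplus\eta\,\mathcal C/2\oplus\eta^2\,\mathcal C/2\oplus2\epsilon\,\mathcal C\bigr)[\epsilon^{\pm2}].
\]
There is no room for further differentials or extensions. Thus $T_0=\mathcal C$, there being only one index $i$.

Consider the map $KO_*\otimes T_0\to T_*$ given by $\tau$ and the left unit. It takes $\eta$ to $\eta$, and $u^4$ to a unit. It takes the generator of $KO_4$, whose square is $4u^4$, to a class $2\epsilon\phi$ with $\phi^2$ a unit. It is therefore an isomorphism.
\end{proof}

The proof also shows, at every prime, that
\begin{equation}\label{eq:cyclic}
\text{each $T_n$ is generated over $T_0$ by the image of one element of $\pi_n\TMF$.}
\end{equation}
Indeed, if $T_n\ne0$, a suitable monomial in $c_4$, $\Delta^{-24}$, $2c_6$ and $\eta$ is a generator.

\subsection{The map}
By (iv), $L_{K(1)}(\TMF\sma\TMF)$ is obtained from $L_{K(1)}(\tmf\sma\tmf)$ by inverting $\Delta\ol\Delta$ and completing at $p$. Each $\Gamma_n$ is torsion-free or killed by $p$, so $P_*=\Gamma_*[\Delta^{-1},\ol\Delta^{\,-1}]^\wedge_p$. By (i), the transchromatic map factors through $P_*$.

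\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
By (ii), the $(i,x)$ component $\rho_{i,x}\colon P_*\to B_*$ is induced by the $E_\infty$ map
\[
L_{K(1)}(\TMF\sma\TMF)\to L_{K(1)}E
\]
that is $e_i$ on the left factor and $e_x$ on the right. So it commutes with $\theta$, and it has the stated values on $m$ and $\ol m$.

The $\theta$-algebra $P_0$ embeds in $(V\otimes V)[(\Delta\ol\Delta)^{-1}]^\wedge_p$, as one checks mod $p$ using \eqref{eq:domain}. In that ring, dividing the two copies of the first identity of Lemma \ref{lem:b} gives
\[
\psi^p(\ol\Delta/\Delta)=(\ol\Delta/\Delta)^p\exp(24p\lambda).
\]
This equation therefore holds in $P_0$. Apply $\rho_{i,x}$ and take logarithms in $B_0$. By Theorem \ref{thm:A}, these values determine the whole map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(c)]
Let $s(j)\in\F_p[j]$ be the polynomial whose roots are the supersingular $j$-invariants. Then $A/p\subset\F_p[j,s(j)^{-1}]$, and the larger ring maps to $P_0/p$ by either unit.

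\emph{Injectivity.} By \eqref{eq:domain}, $\Gamma_0/p$ is a domain. It is integral over $\Lambda/p$. For the $\theta_n(\lambda)$ this is Lemma \ref{lem:AS}, and in \eqref{eq:modp} any product $m\,\ol{m'}$ of degree zero has its $(p-1)$st power in $\Lambda/p$. So if $\Gamma_0/p\to T_0/p$ had a nonzero kernel, that kernel would contain a nonzero element of $\Lambda/p$. Clearing denominators, we would get a nonzero polynomial $\Phi$ over $\F_p$ with
\[
\Phi(j_1,\gamma j_1)=0\qquad\text{for all }\gamma\in\GG.
\]
As $j_1$ is transcendental over $\F_p$, its orbit would be finite. This contradicts Lemma \ref{lem:galois}, because $\Z_p^\times F_1$ has infinite index in $\GG$.

Now $P_0/p$ is a localization of the domain $\Gamma_0/p$, so both maps $\Gamma_0/p\to P_0/p\to T_0/p$ are injective. For odd $p$, the ring $P_*/p$ is likewise a localization of the domain $\Gamma_*/p$. A nonzero $z$ of degree $2k$ in the kernel of $P_*/p\to T_*/p$ would give a nonzero element $z^{p-1}v^{-k}$ of the kernel in degree zero. So the maps are injective mod $p$ in all degrees. A map of torsion-free $p$-complete groups that is injective mod $p$ is injective. This finishes the case of odd $p$, and the case of degree zero at $p=2$. The other degrees at $p=2$ follow, since each $KO_n$ is $\Z_2$, $\F_2$ or $0$.

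\emph{Separation of points.} Fix $i$, and suppose that $\rho_{i,x}$ and $\rho_{i,x'}$ agree mod $p$ on $\Gamma_0$. We claim that $x=x'$. We have $e_x(j)\equiv e_{x'}(j)$ mod $p$. Reducing mod $u_1$ shows that $x$ and $x'$ lie in the same orbit $\GG/F_l$. Lemma \ref{lem:galois} then gives $x'=ax$ for some $a\in\Z_p^\times$.

Replacing $x$ by $ax$ multiplies $\delta$ by $a^{12}$, so part (b) gives
\[
\rho_{i,x'}(\lambda)=\rho_{i,x}(\lambda)-\ell(a).
\]
The two maps agree mod $p$ on every $\theta_n(\lambda)$, so the two images of $\lambda$ have the same Witt vector in $W(\KK)$. Hence $\ell(a)=0$, that is, $a\in\mu$. If $p\le3$, this means $a=\pm1$. If $p\ge5$, consider the elements $\ol{c_4}\,c_4^{p-2}v^{-4}$ and $\ol{c_6}\,c_6^{p-2}v^{-6}$ of $\Gamma_0$. Their images in $\KK$ are nonzero, and get multiplied by $a^4$ and $a^6$. So again $a=\pm1$, and $x'=x$.

\emph{Density.} Let $Z$ be the closure of the image of $P_0/p$, a subring of $T_0/p$. The ring $\F_p[j,s(j)^{-1}]$ is dense in the product of the completions of $\F_p(j)$ at the supersingular places. So by Lemma \ref{lem:galois}, $Z$ contains the constants $\prod_i\KK^{F_i}$. It remains to show, for each $i$, that the $\KK^{F_i}$-span of the image of $\Gamma_0$ is dense in $\Cts(\XX,\KK)^{F_i}$.

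Kaplansky's theorem \cite{Kap} says that a $\KK$-subalgebra of $\Cts(\XX,\KK)$ which contains the constants and separates points is dense. So the $\KK$-span of the image of $\Gamma_0$ is dense in $\Cts(\XX,\KK)$. Now apply the operator $\phi\mapsto\Tr(y\phi)/t$ from the proof of Lemma \ref{lem:C}. It is a continuous $\Gamma_0$-linear projection onto the invariants, and it takes $\KK$ to $\KK^{F_i}$.
\end{proof}

\subsection{Reassembly}

\begin{proof}[Proof of Theorem \ref{thm:B}(d)]
Write $L_*=\pi_*L_{K(2)}(\tmf\sma\tmf)$. By (i) and (iv), the chromatic fracture square gives a long exact sequence
\[
\cdots\to\pi_n(\TMF\sma\TMF)^\wedge_p\to P_n\oplus L_n\to T_n\to\cdots
\]
of $\pi_*\TMF$-modules. We must show that $P_n\oplus L_n\to T_n$ is onto for all $n$. By \eqref{eq:cyclic}, it suffices to take $n=0$. The cokernel is $L$-complete, so we may work mod $p$. A dense subgroup and an open subgroup together generate the whole group. By part (c), it is therefore enough to show that $L_0$ has open image in $T_0/p$.

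This can be checked on each factor $\pi_0Y^{hF}$, where $F=F_i$. Let $p^a$ be the largest power of $p$ dividing $|F|$. In the homotopy fixed point spectral sequence for $Y^{hF}$, everything above the zero line is killed by $p^a$. So if $\phi\in E_2^{0,0}=\Cts(\XX,\pi_0E)^F$ survives to one page, then $\phi^{p^a}$ survives to the next, by the Leibniz rule. By the vanishing line in (iii), there is a single $n$ such that $\phi^{p^n}$ lifts to $\pi_0Y^{hF}$ for every $\phi\in E_2^{0,0}$.

Since $j$ also lifts, the image of $\pi_0Y^{hF}$ in $\mathcal C/p$ contains all sums
\[
\sum_{0\le r<p^n}j_i^{\,r}\phi_r^{p^n},\qquad\phi_r\in\Cts(\XX,\pi_0E)^F .
\]
By Lemma \ref{lem:C}(b) and (c), these form an open subgroup.
\end{proof}

\section{Generators for two-variable modular functions}\label{sec:gens}

We prove Theorem \ref{thm:D}. At least one generator is always needed, since $\lambda\notin\Lambda$. For $p\le3$, the element $\lambda$ generates by Theorem \ref{thm:A}. So assume that $p\ge5$. The answer will depend on whether the curve with $j=0$ is ordinary.

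\subsection{The Igusa curve}
Let $I=V^\sigma$, and let $I_k\subset I$ be the summand on which $a\in\mu$ acts by $a^{-k}$. It is stable under $\theta$, because $a^p=a$. The map $x\mapsto g^{-kb}xu^k$ identifies $I_k$ with $M_{2k}$. As $v\equiv\Eis_{p-1}$ mod $p$, we obtain
\[
I/p=\F_p[c_4,c_6]/(\Eis_{p-1}-1),
\]
the coordinate ring of the Igusa curve. Put
\[
\Lambda'=(I\otimes I)^\mu=\bigoplus_{k\bmod p-1}I_k\otimes I_{-k}.
\]
This is a $\theta$-subalgebra of $\Gamma_0$, finite over $\Lambda$. The map
\begin{equation}\label{eq:Gamma0}
\Lambda'\langle\lambda;f-\ol f\rangle\to\Gamma_0
\end{equation}
is an isomorphism mod $p$ by \eqref{eq:modp}, and hence is an isomorphism.

Let $\Ig=\Spec(I/p\otimes\ol\F_p)$. Euler's identity for $\Eis_{p-1}$ shows that $\Ig$ is smooth, and that $c_4$ and $c_6$ are local parameters at their respective zeros. The cyclic group $\mu/\{\pm1\}$ acts on $\Ig$ with quotient $\Spec(A/p\otimes\ol\F_p)$. The stabilizer of a point has order $3$ if $c_4=0$, order $2$ if $c_6=0$, and order $1$ otherwise. Order $3$ occurs exactly when $j=0$ is ordinary, that is, when $p\equiv1$ mod $3$.

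There is always a supersingular $j$-invariant in $\F_p$, so $A/p$ is a principal ideal domain. For even $k$, the $A/p$-module $I_k/p$ is finitely generated and torsion-free of rank one. So $I_k$ is free over $A$ on one generator $m_k$.

At a point with stabilizer of order $r$, let $x$ be a local parameter that is an eigenvector for the stabilizer. The completion of $I_k/p\otimes\ol\F_p$ there is an eigenspace of the stabilizer in $\ol\F_p[[x]]$. So $m_k$ vanishes to the least order allowed by its weight. If $r=3$, this order is $1,2,0$ for $k=4,-4,\pm6$ respectively. If $r=2$, it is $0$ for $k=\pm4$ and $1$ for $k=\pm6$.

Put $z_k=m_k\otimes m_{-k}\in\Lambda'$. Consider a pair of points of $\Ig$, with stabilizers of orders $r,r'$ and local parameters $x,y$ as above. The corresponding completed local ring of $\Lambda/p\otimes\ol\F_p$ is $\ol\F_p[[x^r,y^{r'}]]$. That of $\Lambda'/p\otimes\ol\F_p$ is the subring of $\ol\F_p[[x,y]]$ fixed by the intersection of the two stabilizers. Let $\Omega$ be the fiber of $\Omega_{(\Lambda'/p)/(\Lambda/p)}$ at this point. We obtain the following table, in which the $z_k$ are given up to units.
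\[
\begin{array}{c|c|ccc}
(r,r')&\text{basis of }\Omega&z_4&z_{-4}&z_6\\\hline
(1,1)&\text{empty}&1&1&1\\
(2,1)&dx&1&1&x\\
(2,2)&d(xy)&1&1&xy\\
(3,1)&dx&x&x^2&1\\
(3,2)&dx,\ dy&x&x^2&y\\
(3,3)&d(xy^2),\ d(x^2y)&xy^2&x^2y&1
\end{array}
\]
The remaining cases follow by exchanging the factors, which exchanges $z_4$ and $z_{-4}$. Where $z_k$ is a unit we have $dz_k=0$, because $z_k^{p-1}\in\Lambda$.

\subsection{The number of generators}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $p\not\equiv1$ mod $3$, only the first three rows occur, and $dz_6$ spans every fiber $\Omega$. In general, $d(z_4+z_6)$ and $d(z_{-4}+z_6)$ span every fiber. The upper bounds follow from \eqref{eq:Gamma0} and Lemma \ref{lem:pack}.

Now let $p\equiv1$ mod $3$. By \eqref{eq:Gamma0} and Lemma \ref{lem:AS}, $\Gamma_0/p$ is a union of finite \'etale covers of $\Lambda'/p$. So a point of type $(3,3)$ lifts to an $\ol\F_p$-point of $\Gamma_0/p$. The fiber of $\Omega_{(\Gamma_0/p)/(\Lambda/p)}$ there is the same space $\Omega$, with basis $dz_4,dz_{-4}$. Define
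\[
\partial\colon\Gamma_0\to\Omega,\qquad\partial z=z^{p-1}dz+d\theta(z).
\]
The sum and product rules for $\theta$ show that $\partial$ is additive and that $\partial(zz')=z^p\partial z'+z'^p\partial z$. It vanishes on $\Lambda$. By the universal property of differentials, $\partial=\varphi\circ d$ for a Frobenius-semilinear map $\varphi\colon\Omega\to\Omega$.

Write $\theta(m_k)=\alpha_km_k$ with $\alpha_k\in A$. The product rule gives
\[
\theta(z_k)\equiv z_k\,\bigl(m_k^{p-1}\otimes\alpha_{-k}+\alpha_k\otimes m_{-k}^{p-1}\bigr)\pmod p .
\]
For $k=\pm4$, the factor in parentheses lies in $\Lambda$ and vanishes at our point, and $z_k$ vanishes there too. Thus $\partial z_{\pm4}=0$. It follows that $\varphi=0$, so $d\theta(z)=-z^{p-1}dz$ for every $z\in\Gamma_0$.

Hence, for any $\xi\in\Gamma_0$, the differentials of all the iterates $\theta^n(\xi)$ lie in the span of $d\xi$. Since $\dim\Omega=2$, no single element generates $\Gamma_0$ over $\Lambda$.
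\end{proof}

\appendix
\section{\texorpdfstring{$\theta$}{Theta}-algebras and Witt vectors}

A $\theta$-algebra is an $L$-complete $\Z_p$-algebra $S$ with an operation $\theta$ such that $\theta(1)=0$ and
\begin{align*}
\theta(x+y)&=\theta(x)+\theta(y)+\tfrac1p\bigl(x^p+y^p-(x+y)^p\bigr),\\
\theta(xy)&=x^p\theta(y)+y^p\theta(x)+p\,\theta(x)\theta(y).
\end{align*}
Then $\psi^p(x)=x^p+p\theta(x)$ is a ring map, whose $n$th iterate we write as $\psi^{p^n}$. We use the following standard facts \cite{Joyal,Bou}. There is a natural ring map
\[
S\to W(S),\qquad x\mapsto(\theta_0(x),\theta_1(x),\dots),
\]
with ghost components $\psi^{p^n}(x)$. The free $\theta$-algebra $\TT(x)$ is the completed polynomial ring on the $\theta_n(x)$, where $\theta_0(x)=x$. Pushouts of $\theta$-algebras are tensor products.

In $W(S/p)$, the operation $\psi^p$ raises each component to the $p$th power. Multiplication by $p$ does the same and then shifts the components by one place. For $n=\sum n_ip^i$ with $0\le n_i<p$, put
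\[
x^{[n]}=\prod_i\theta_i(x)^{n_i}.
\]
For $c\in S$, let $S\langle x;c\rangle=S\otimes_{\TT(c)}\TT(x)$, where $\TT(c)\to\TT(x)$ sends $c$ to $\psi^p(x)-x$. This is the universal $\theta$-algebra over $S$ with a solution of $\psi^p(x)-x=c$. The universal case of the next lemma appears in \cite[\S3.3]{CV}.

\begin{lem}\label{lem:AS}
The ring $S\langle x;c\rangle$ is pro-free over $S$ on the $x^{[n]}$. Mod $p$, it is obtained by adjoining the $\theta_n(x)$ in turn, each subject to one Artin--Schreier equation.
\end{lem}

\begin{proof}
By base change we may take $S=\TT(c)$. Then $S\langle x;c\rangle=\TT(x)$ is torsion-free. It is also the quotient of $S\otimes\TT(x)$ by the Witt components of $\psi^p(x)-x-c$. Mod $p$, these relations say that the Witt vectors of $\psi^p(x)$ and $x+c$ are equal. In components, this reads
\[
\theta_n(x)^p=\theta_n(x)+\theta_n(c)+\bigl(\text{a polynomial in the $\theta_i(x),\theta_i(c)$ with $i<n$}\bigr).
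\]
So the $x^{[n]}$ are a basis mod $p$, and Proposition \ref{prop:profree}(a) applies.
\end{proof}

\begin{lem}\label{lem:descent}
Let $\sigma$ be an automorphism of a $\theta$-algebra $S$, and let $b\in S$ satisfy $\sigma(b)=b+1$. Let $N$ be an $S$-module that is either killed by $p$, or torsion-free and $p$-complete. Suppose that $\sigma$ acts semilinearly on $N$, and that each element of $N/p$ is fixed by some $\sigma^{p^n}$. Then $\sigma-1$ is surjective on $N$, and the map
\[
\Bigl(\bigoplus_{n\ge0}N^\sigma\Bigr)^\wedge_p\to N,\qquad(y_n)\mapsto\sum_nb^{[n]}y_n,
\]
is an isomorphism.
\end{lem}

\begin{proof}
First suppose that $pN=0$. Fix $n$, and put $D=\sigma^{p^n}-1=(\sigma-1)^{p^n}$ and $N_n=\ker D$. Then $N_{n+1}=\ker D^p$.

We have $\sigma^{p^n}(b)=b+p^n$. The Witt vector $p^n\in W(\F_p)$ has a $1$ in place $n$ and zeros elsewhere. So $\beta=\theta_n(b)$ satisfies $\sigma^{p^n}(\beta)\equiv\beta+1$ mod $p$. It follows that
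\[
D^i(\beta^iy)=i!\,y\qquad(y\in N_n,\ 0\le i<p).
\]
Thus the injection $D^i\colon\ker D^{i+1}/\ker D^i\to N_n$ is bijective, with inverse given by multiplication by $\beta^i/i!$. Hence $N_{n+1}=\bigoplus_{i<p}\beta^iN_n$, with each summand a copy of $N_n$. Induction on $n$ gives the decomposition of $N=\bigcup N_n$. The case $i=1$ shows that $N_n$ lies in the image of $\sigma-1$.

Now let $N$ be torsion-free and $p$-complete. Since $\sigma-1$ is onto mod $p$, it is onto. The snake lemma then gives $N^\sigma/p=(N/p)^\sigma$. So the displayed map is a map of torsion-free $p$-complete groups that is an isomorphism mod $p$.
\end{proof}

\begin{lem}\label{lem:pack}
Let $S\to S'$ be a map of $\theta$-algebras, with $S/p$ Noetherian and $S'/p$ finite over $S/p$. Suppose that $\Omega_{(S'/p)/(S/p)}$ is generated by $d\zeta_1,\dots,d\zeta_m$, where $m\ge1$ and $\zeta_i\in S'$. Then for any $c\in S$, the $\theta$-algebra $S''=S'\langle x;c\rangle$ is generated over $S$ by $m$ elements.
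\end{lem}

\begin{proof}
We will store all the other generators in the higher Witt components of one element. For $z\in S'$, the components $\theta_i(z)$ generate a subalgebra of $S'/p$ over $S/p$. Since $S'/p$ is a Noetherian module, there is $n(z)\ge1$ such that the components with $i<n(z)$ already generate it.

Choose $y_1,\dots,y_r\in S'$ generating $S'/p$ over $S/p$, and put $y_0=\zeta_1$. Define
\[
s_0=0,\qquad s_{i+1}=s_i+n\bigl(\psi^{p^{s_i}}(y_i)\bigr),
\]
and then
\[
\xi_{r+1}=x,\qquad\xi_i=y_i+p^{s_{i+1}-s_i}\xi_{i+1}.
\]
We claim that $\xi_0,\zeta_2,\dots,\zeta_m$ generate $S''$. Let $D\subset S''/p$ be the subalgebra generated over $S/p$ by their Witt components. By completeness, it suffices to show that $D=S''/p$. Let $\widetilde D\subset S''$ be the subring of elements whose Witt vectors mod $p$ lie in $W(D)$.

Suppose that $z\in S'$, $n=n(z)$, and $z+p^n\xi\in\widetilde D$. Mod $p$, the first $n$ components of $z+p^n\xi$ are those of $z$. By the choice of $n$, we get $z\in\widetilde D$, and so $p^n\xi\in\widetilde D$. The components of $p^n\xi$ are those of $\psi^{p^n}(\xi)$, shifted by $n$ places. So $\psi^{p^n}(\xi)\in\widetilde D$.

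Starting from $\xi_0\in\widetilde D$, this shows inductively that $\widetilde D$ contains all the $\psi^{p^{s_i}}(y_i)$ and $\psi^{p^{s_i}}(\xi_i)$. In particular it contains $\zeta_1$ and $\psi^{p^{s_{r+1}}}(x)$. The last element differs from $x$ by an element of $S$, so $x\in\widetilde D$.

It remains to see that $D$ contains $S'/p$. It contains the subalgebra $D'$ generated over $S/p$ by the $\zeta_i$ and the $y_i^{p^{s_i}}$. Let $J$ be the kernel of the multiplication map $S'/p\otimes_{D'}S'/p\to S'/p$. It is generated by the finitely many nilpotent elements $y_i\otimes1-1\otimes y_i$. Also $J/J^2=\Omega_{(S'/p)/D'}=0$, because $D'$ contains the $\zeta_i$. Thus $J=0$. So $D'\to S'/p$ is a finite epimorphism of rings, and such a map is surjective.
\end{proof}

\end{document}
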